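\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Quantum cores of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite graph is homomorphically equivalent to a unique \emph{core}, a graph whose endomorphisms are all automorphisms. This paper determines what becomes of this theorem when homomorphisms are replaced by quantum homomorphisms. We show that it fails among finite graphs: an explicit graph on $162$ vertices is not equivalent to any quantum core in the finite-dimensional, approximate, commuting-operator or C*-algebraic model. We then recover the theorem, in the commuting-operator and approximate models, in a larger category whose vertex sets are finite-index inclusions of von Neumann algebras. There, every finite graph has a core, unique up to quantum isomorphism. The number of vertices of this core is a Jones index, and it need not be an integer. It is $81/2$ in our example, and for each $m$ it can be any sufficiently large multiple of $1/m$.
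\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Two graphs are \emph{homomorphically equivalent} if each has a homomorphism to the other. Every equivalence class of finite graphs contains exactly one \emph{core} up to isomorphism, that is, one graph all of whose endomorphisms are automorphisms \cite{HN}. The core is the smallest member of its class, and it is the image of any endomorphism of minimal rank. Passing to the core replaces a monoid of symmetries by a group. For this reason it is the usual first step in the study of homomorphisms, and in the algebraic approach to constraint satisfaction \cite{BJK}.

\emph{Quantum homomorphisms} were introduced by Man\v{c}inska and Roberson \cite{MR,Roberson}. They are the perfect strategies of two entangled players who want to convince a referee that a homomorphism exists. Quantum homomorphisms compose, so they define a coarser equivalence relation on graphs, and there is a matching notion of quantum isomorphism \cite{Atserias}. A graph is a \emph{quantum core} if all of its quantum endomorphisms are quantum automorphisms \cite{CDVZ}.

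The problem of finding a quantum analogue of the core of a graph goes back at least to Ortiz and Paulsen \cite[Section 6]{OP}. They showed that every graph has a minimal idempotent quantum endomorphism, in the form of a completely positive map. Classically, the core is the image of such an idempotent, but a quantum endomorphism has no evident image. This leaves two questions:
\begin{itemize}
\item[(1)] Is every finite graph quantum homomorphically equivalent to a quantum core?
\item[(2)] If not, is there a more general kind of graph for which cores exist and are unique?
\end{itemize}

\subsection{Contributions, methods, and outline}
We answer the first question negatively and the second positively. The four standard models of quantum homomorphisms, denoted by $q$, $qa$, $qc$ and $C^*$, are recalled in Section \ref{sec:prelim}. In Section \ref{sec:negative}, we prove:

\begin{maintheorem}\label{thm:A}
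There is a graph on $162$ vertices that is not equivalent to any quantum core, in any of the models $q$, $qa$, $qc$ and $C^*$.
\end{maintheorem}

The proof is elementary. We combine two Kochen--Specker sets into an incidence structure in which the points and the lines both carry a quantum exact cover. Counting shows that a quantum core for the associated graph would have $81/2$ vertices.

In Section \ref{sec:factors}, we give this number a meaning. A \emph{graph over a factor} consists of a finite-index inclusion $N\subseteq M$ of von Neumann algebras and a quantum relation. We think of it as a family of graphs parametrized by $N$, and we call the index its \emph{order}. For $N=\CC$ we obtain the finite quantum graphs. In Section \ref{sec:existence}, we construct cores as limits of chains of quantum endomorphisms, by a noncommutative form of coupling from the past.

\begin{maintheorem}\label{thm:B}
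In each of the models $qc$ and $qa$, every finite graph $G$ is equivalent to a core among the graphs over factors. This core is unique up to quantum isomorphism, and it has the least order in the equivalence class of $G$. Two finite graphs are equivalent if and only if their cores are quantum isomorphic.
\end{maintheorem}

In Section \ref{sec:order}, we study the order $r(G)$ of the core in the model $qc$.

\begin{maintheorem}\label{thm:C}
The number $r(G)$ is the least rank of a quantum endomorphism of $G$. It is algebraic, and it lies in $\{4\cos^2(\pi/n):n\geq 3\}\cup[4,\infty)$. For every positive integer $m$, every sufficiently large multiple of $1/m$ equals $r(G)$ for some finite graph $G$.
\end{maintheorem}

Finite quantum graphs have integer order, so they do not suffice for Theorem \ref{thm:B}.

\subsection{Related work}
The closest earlier results are the idempotents of Ortiz and Paulsen \cite{OP} and the work of Culf, van Dobben de Bruyn, Vernooij and Zeman \cite{CDVZ}. The latter authors introduced the notion of quantum core that we use. They proved that odd cycles, odd graphs and certain other Kneser graphs are quantum cores, and applied this to entangled constraint satisfaction. To our knowledge, neither question above has been answered before.

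Our category draws on two sources. The first is Weaver's theory of quantum relations \cite{Weaver}, together with the categories of quantum sets and quantum graphs of Musto, Reutter and Verdon \cite{MRV}, Kornell \cite{Kornell}, and Kornell and Lindenhovius \cite{KL}. From this work we take the principle that a function is a $*$-homomorphism in the reverse direction, and that a quantum strategy is a family of such functions with a noncommutative parameter. The second source is the index theory of Jones \cite{Jones}, Pimsner and Popa \cite{PP}, and Watatani \cite{Watatani}.

The existence proof is modeled on the method of Propp and Wilson \cite{PW}. The order of the core is an analogue of the coalescence number of a coupling \cite{GH}, which is always an integer in the classical case. The pairs of vertices that no endomorphism identifies were used by Cameron and Kazanidis to define the hull of a graph \cite{CK}. Our cross-sections are tracial versions of Roberson's projective packings \cite{Roberson}.

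The counterexample uses the Kochen--Specker set of Cabello, Estebaranz and Garc\'ia-Alcaine \cite{CEG}. One-sided quantum exact covers are the quantum perfect matchings of \cite{CMNR}. Lemma \ref{lem:frame} belongs to the study of group-valued measures on Hilbert lattices \cite{NP,HJS}; we prove the version that we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
A \emph{graph}, or for emphasis an \emph{ordinary graph}, is finite, nonempty, undirected and loopless. We write $u\sim v$ for adjacency, so $u\not\sim u$.

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state, always denoted by $\tau$. A \emph{factor} is a tracial algebra with trivial center. We do not assume separability. Tensor products are spatial. For a matrix $A$ over a tracial algebra, we write $\Tr$ for the sum of the traces of the diagonal entries, we put $\|A\|_2^2=\Tr(A^*A)$, and we define the \emph{rank} of $A$ to be $\Tr$ of the support projection of $A^*A$. The rank of a product is at most the rank of each of its terms.

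We use the following standard facts; see \cite{AP}. Every tracial algebra has a trace-preserving embedding into a factor. Countable tensor products and ultrapowers of factors are factors. A unital $*$-homomorphism from a factor to a tracial algebra preserves the trace, and is therefore injective. Finally, every $\sigma$-weakly closed right submodule of $N^k$ is of the form $eN^k$ for a projection $e\in M_k(N)$. Its \emph{dimension} $\Tr(e)$ depends only on its isomorphism class as a module.

\subsection{Quantum homomorphisms}
\begin{definition}[Quantum homomorphism]\label{def:qhom}
Let $G$ and $H$ be graphs, and let $L$ be a nonzero unital C*-algebra. A \emph{quantum homomorphism} $P\colon G\to H$ over $L$ is a family of projections $P_{ux}\in L$, for $u\in V(G)$ and $x\in V(H)$, such that
\[
\sum_x P_{ux}=1\ \text{ for all }u,\qquad P_{ux}P_{vy}=0\ \text{ if }u\sim v\text{ and }x\not\sim y.
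\]
It is a \emph{quantum isomorphism} if its transpose is a quantum homomorphism $H\to G$.
\end{definition}

In the model $q$, the algebra $L$ is finite-dimensional. In the model $qa$, it is an ultrapower of the hyperfinite $\mathrm{II}_1$ factor. In the model $qc$, it is any tracial algebra, and in the model $C^*$ it is arbitrary. The first three models describe finite-dimensional, approximately finite-dimensional and commuting-operator strategies \cite{OP,KPS}.

The composite of $P\colon G\to H$ and $Q\colon H\to K$ is $(PQ)_{uz}=\sum_x P_{ux}\otimes Q_{xz}$. Each model is closed under composition and contains the model $q$. For a model $t$, two graphs are \emph{$t$-equivalent} if there are $t$-homomorphisms in both directions. A graph is a \emph{$t$-core} if each of its $t$-endomorphisms is a quantum isomorphism.

\subsection{Ranks and cross-sections}
Classically, the size of the core can be computed in two ways. It is the least size of the image of an endomorphism. It is also the greatest size of a set on which every endomorphism is injective. We quantize both descriptions in the model $qc$.

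\begin{definition}[Cross-section]
The \emph{rank} of a $qc$-endomorphism $Q$ of $G$ is $\sum_x\tau(\bigvee_uQ_{ux})$. Distinct vertices $u$ and $v$ are \emph{collapsible} if $Q_{ux}Q_{vx}\neq0$ for some $qc$-endomorphism $Q$ and some vertex $x$. A \emph{cross-section} of $G$ is a family $(p_u)_{u\in V(G)}$ of projections in a tracial algebra such that $p_up_v=0$ whenever $u$ and $v$ are collapsible. Its \emph{size} is $\sum_u\tau(p_u)$.
\end{definition}

Adjacent vertices are never collapsible.

\begin{lemma}\label{lem:duality}
Let $p$ be a cross-section of $G$, and let $Q$ be a $qc$-endomorphism of $G$. Then $\sum_up_u\otimes Q_{ux}$ is a projection for each $x$, and the size of $p$ is at most the rank of $Q$.
\end{lemma}
\begin{proof}
For $u\neq v$, we have $p_up_v=0$ or $Q_{ux}Q_{vx}=0$. Hence the summands are orthogonal projections, each of which lies below $1\otimes\bigvee_uQ_{ux}$. Now take traces and sum over $x$.
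\end{proof}

\section{Graphs without an ordinary quantum core}\label{sec:negative}

In this section, we construct graphs with a cross-section and an endomorphism whose size and rank agree and are not an integer.

\subsection{Two-sided exact covers}
An \emph{incidence structure} consists of a finite nonempty set of points, a finite nonempty set of lines, and a relation $u\in c$ between points and lines.

\begin{definition}[Two-sided exact cover]
A \emph{two-sided exact cover} is an incidence structure together with projections $p_u\in M_d(\CC)$ for the points and $q_c\in M_{d'}(\CC)$ for the lines, such that
\[
\sum_{u\in c}p_u=1\ \text{ for every line }c,\qquad \sum_{c\ni u}q_c=1\ \text{ for every point }u.
\]
Its \emph{graph} has the points as vertices, with $u\sim v$ if no line contains both $u$ and $v$.
\end{definition}

Summing $p_u\otimes q_c$ over all incident pairs in two ways gives $(\sum_up_u)\otimes1=1\otimes\sum_cq_c$. Hence $\sum_up_u=\delta1$ for a real number $\delta$, which we call the \emph{value} of the cover. If the $p_u$ commute, then $\delta$ is an integer.

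The next endomorphism first selects a line through the given point, and then selects a point on that line.

\begin{lemma}\label{lem:endo}
Let $G$ be the graph of a two-sided exact cover. Then $p_up_v=0$ for distinct nonadjacent vertices $u$ and $v$. Moreover,
\[
P_{ux}=\sum_{c\,\ni\, u,x}q_c\otimes p_x
\]
defines a $q$-endomorphism of $G$ with $P_{ux}\leq1\otimes p_x$.
\end{lemma}
\begin{proof}
Projections that sum to $1$ are pairwise orthogonal. This gives the first claim, and shows that $P_{ux}$ is a projection below $1\otimes p_x$. We have $\sum_xP_{ux}=\sum_{c\ni u}q_c\otimes1=1$.

Let $u\sim v$ and $x\not\sim y$. Then $P_{ux}P_{vy}$ is a sum of terms $q_cq_{c'}\otimes p_xp_y$ with $u,x\in c$ and $v,y\in c'$. If $x\neq y$, then $p_xp_y=0$. If $x=y$, then $c$ and $c'$ both pass through $x$. They are distinct because $u\sim v$, so $q_cq_{c'}=0$.
\end{proof}

\begin{proposition}\label{prop:count}
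Let $G$ be the graph of a two-sided exact cover of value $\delta$, and let $t\in\{q,qa,qc,C^*\}$. If $G$ is $t$-equivalent to a $t$-core $H$, then $|V(H)|=\delta$.
\end{proposition}
\begin{proof}
Let $A\colon H\to G$ and $B\colon G\to H$ be $t$-homomorphisms, and let $h\in V(H)$. For $u\neq v$, either $p_up_v=0$, or $u\sim v$ and $B_{uh}B_{vh}=0$. Thus $\sum_up_u\otimes B_{uh}$ is a projection. The sum of these projections over $h$ is $\delta1$, so $\delta\leq|V(H)|$.

For the other inequality, let $P$ be as in Lemma \ref{lem:endo}, and put $R=AP$ and $T=RB$. Then $R_{hx}\leq1\otimes1\otimes p_x$. Since $H$ is a $t$-core, the columns of $T$ sum to $1$. Hence, for $h\neq h'$ and all $x$ and $k$,
\[
0=(R_{hx}\otimes1)\,T_{hk}T_{h'k}\,(R_{h'x}\otimes1)=R_{hx}R_{h'x}\otimes B_{xk}.
\]
Summing over $k$ gives $R_{hx}R_{h'x}=0$. Therefore $\sum_hR_{hx}\leq1\otimes1\otimes p_x$, and summing over $x$ gives $|V(H)|\leq\delta$.
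\end{proof}

\subsection{Covers from Kochen--Specker sets}
We regard an orthonormal basis of $\CC^d$ as a set of $d$ rank-one projections. An \emph{$(n,m)$-family} is a list of $n\geq1$ orthonormal bases of some $\CC^d$, possibly with repetitions, in which the number of occurrences of each projection is divisible by $m$. Such a family supplies one side of an exact cover. The main observation of this section is that any two of them can be interlocked to supply both sides.

\begin{proposition}\label{prop:interlock}
Suppose that there are an $(n,m)$-family in $\CC^d$ and an $(n',m)$-family in $\CC^{d'}$. Then there is a two-sided exact cover of value $nn'/m$ with $dnn'/m$ points.
\end{proposition}
\begin{proof}
Write $[n]=\{1,\ldots,n\}$. Divide the occurrences of each projection in the first family into groups of $m$. We obtain a set $A$ of $dn/m$ groups, and for each $a\in A$ a projection $p_a$ and an $m$-element set $X_a\subseteq[n]$, such that
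\[
\sum_{a\,:\,i\in X_a}p_a=1\qquad(i\in[n]).
\]
Summing over $i$ gives $\sum_ap_a=(n/m)1$. In the same way, the second family gives a set $B$, projections $q_b$, and $m$-element sets $Y_b\subseteq[n']$.

For each $(a,b)\in A\times B$, choose a bijection $\sigma_{ab}\colon X_a\to Y_b$, say the increasing one. Take $A\times[n']$ as the set of points and $[n]\times B$ as the set of lines, and declare that
\[
(a,j)\in(i,b)\iff i\in X_a\text{ and }\sigma_{ab}(i)=j.
\]
Put $p_{(a,j)}=p_a$ and $q_{(i,b)}=q_b$. The line $(i,b)$ has exactly one point $(a,j)$ for each $a$ with $i\in X_a$, and no other points. The point $(a,j)$ lies on exactly one line $(i,b)$ for each $b$ with $j\in Y_b$, and on no other lines. Thus both covering conditions hold, and the value is $n'\cdot n/m$.
\end{proof}

\begin{example}\label{ex:CEG}
The nine columns below are orthogonal bases of $\CC^4$, where $\bar1$ stands for $-1$. Each of the $18$ vectors occurs twice \cite{CEG}, so the columns form a $(9,2)$-family.
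\[
\begin{array}{c|c|c|c|c|c|c|c|c}
0001&0001&1\bar11\bar1&1\bar11\bar1&0010&1\bar1\bar11&11\bar11&11\bar11&111\bar1\\
0010&0100&1\bar1\bar11&1111&0100&1111&111\bar1&\bar1111&\bar1111\\
1100&1010&1100&10\bar10&1001&100\bar1&1\bar100&1010&1001\\
1\bar100&10\bar10&0011&010\bar1&100\bar1&01\bar10&0011&010\bar1&01\bar10
\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition \ref{prop:interlock} to two copies of Example \ref{ex:CEG}. The resulting cover has $162$ points and value $81/2$. By Proposition \ref{prop:count}, its graph is not $t$-equivalent to any $t$-core.
\end{proof}

One can force cores to exist by weakening their definition, but the obvious weakening destroys uniqueness.

\begin{example}
Call a graph \emph{minimal} if it has no $q$-homomorphism to a proper induced subgraph. Let $F$ be the graph of pairs $(i,p)$ with $p$ in the $i$-th basis of Example \ref{ex:CEG}, where $(i,p)\sim(i',p')$ if $i\neq i'$ and $pp'\neq0$. The first coordinate is a homomorphism $F\to K_9$. Measuring in the $i$-th basis on input $i$ is a $q$-homomorphism $K_9\to F$. A clique of size $9$ in $F$ would choose each of its projections in both bases that contain it, which is impossible because $9$ is odd. Hence a smallest induced subgraph of $F$ that receives a $q$-homomorphism from $K_9$ is minimal and $q$-equivalent to $K_9$, but is not $K_9$. Quantum isomorphisms preserve the numbers of vertices and edges, so these two minimal graphs are not quantum isomorphic.
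\end{example}

\subsection{Arbitrary denominators}
To replace the denominator $2$ by any $m$, we need Kochen--Specker arguments modulo $m$. We obtain them by duality from the following lemma.

\begin{lemma}\label{lem:frame}
Let $d\geq4$, and let $\lambda$ be a function from the rank-one projections on $\CC^d$ to $\ZZ/m$ that has the same sum over every orthonormal basis. Then $\lambda$ is constant.
\end{lemma}
\begin{proof}
For a nonzero vector $x$, write $\lambda(x)$ for the value at the projection onto $\CC x$. The sum of $\lambda$ over an orthogonal basis of a subspace $K$ depends only on $K$, as we see by appending a fixed basis of $K^\perp$. We denote this sum by $\lambda(K)$. It suffices to show that $\lambda$ is constant on each plane $K$.

Let $e_1,e_2$ be an orthonormal basis of $K$, let $e_3,e_4\in K^\perp$ be orthonormal, and let $a,b>0$ satisfy $a^2+b^2=1$. For $\zeta$ in the unit circle $\mathbb T$, put
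\[
x_\zeta=ae_1+\zeta be_2,\qquad y_\zeta=be_3+\zeta ae_4,
\]
and let $F(\zeta)=\lambda(x_\zeta)+\lambda(x_{-\zeta})$ and $F'(\zeta)=\lambda(y_\zeta)+\lambda(y_{-\zeta})$. Let $\eta\in\mathbb T$. For $\epsilon=\pm1$, the vectors $x_\zeta+\epsilon y_{\eta\zeta}$ and $x_{-\zeta}+\epsilon y_{-\eta\zeta}$ form an orthogonal basis of the plane
\[
K_\epsilon=\mathrm{span}\{ae_1+\epsilon be_3,\ be_2+\epsilon\eta ae_4\},
\]
which does not depend on $\zeta$. We also have $\lambda(x+y)+\lambda(x-y)=\lambda(x)+\lambda(y)$ for orthonormal $x$ and $y$. It follows that $F(\zeta)+F'(\eta\zeta)=\lambda(K_1)+\lambda(K_{-1})$, and so
\[
F(\zeta)-F(1)=F'(\eta)-F'(\eta\zeta)\qquad(\zeta,\eta\in\mathbb T).
\]
Thus $\zeta\mapsto F(\zeta)-F(1)$ is a group homomorphism $\mathbb T\to\ZZ/m$. Every element of $\mathbb T$ is an $m$-th power, so $F$ is constant.

Now identify the rank-one projections on $K$ with the Bloch sphere $S^2\subseteq\mathbb R^3$. We claim that $\lambda(\xi)+\lambda(\xi')$ depends only on $\xi+\xi'$. If $0<|\xi+\xi'|<2$, then the pairs with this sum are the pairs $(x_\zeta,x_{-\zeta})$ for suitable $e_1,e_2,a,b$. If the sum is $0$, then the value is $\lambda(K)$, and if the sum has length $2$, then the pair is unique. This proves the claim. Since $\lambda(-\xi')=\lambda(K)-\lambda(\xi')$, we obtain a function $D$ on the ball of radius $2$ with $\lambda(\xi)-\lambda(\xi')=D(\xi-\xi')$.

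A nondegenerate triangle of circumradius at most $1$ has a translate with vertices on $S^2$. Hence $D(v+w)=D(v)+D(w)$ whenever $v$, $w$ and $v+w$ are the sides of such a triangle. Given $v\neq0$, choose $w\perp v$ with $|w|=|v|$. Consider the triangles given by the pair $(w,v)$ and by the pairs $(w+kv/m,\,v/m)$ for $0\leq k<m$. Their shapes do not depend on $v$, so their circumradii are at most $1$ when $|v|$ is small. For such $v$,
\[
D(v)=D(w+v)-D(w)=mD(v/m)=0.
\]
Therefore $\lambda$ is locally constant on $S^2$, and hence constant.
\end{proof}

\begin{theorem}\label{thm:values}
For every positive integer $m$, every sufficiently large multiple of $1/m$ is the value of a two-sided exact cover.
\end{theorem}
\begin{proof}
Let $d=4m$, and let $F$ be the free $\ZZ/m$-module on the rank-one projections on $\CC^d$. Let $W\subseteq F\oplus\ZZ/m$ be generated by the elements $(\sum_{p\in B}p,\,1)$, where $B$ is an orthonormal basis and the sum is formal. Suppose that $(0,1)\notin W$. Homomorphisms to $\ZZ/m$ separate the points of any $\ZZ/m$-module, so some homomorphism $\lambda\colon F\oplus\ZZ/m\to\ZZ/m$ vanishes on $W$ but not on $(0,1)$. Its sum over every basis is $-\lambda(0,1)\neq0$. By Lemma \ref{lem:frame}, this sum consists of $4m$ equal terms, which is a contradiction.

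Hence $(0,k)\in W$ for every $k\in\ZZ/m$. Writing this element as a nonempty combination of generators with positive integer coefficients, we obtain an $(n,m)$-family with $n\equiv k\pmod m$. Proposition \ref{prop:interlock}, applied to the residues $k$ and $1$, gives a cover with value in $k/m+\ZZ$. Finally, we can increase the value of a cover by $1$. To do so, we add a point and a line that are incident only with each other, and we assign the projection $1$ to both.
\end{proof}

\section{Graphs over factors}\label{sec:factors}

To find an object with $81/2$ vertices, we first consider a classical family of $r$-element sets parametrized by a probability space. The bounded functions on the base form a subalgebra $N$ of the bounded functions $M$ on the total space, and summation along the fibers is a map $S\colon M\to N$ with $S(1)=r$. A family of graphs is given by a relation that only relates points in the same fiber. These notions make sense for noncommutative $N$, and then $r$ need not be an integer.

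\subsection{Objects and homomorphisms}
\begin{definition}[Inclusion of order $r$]
Let $M$ be a tracial algebra, let $N\subseteq M$ be a unital von Neumann subalgebra that is a factor, and let $E\colon M\to N$ be the trace-preserving conditional expectation. Let $r>0$ and $S=rE$. The inclusion has \emph{order} $r$ if there are $b_1,\ldots,b_k\in M$, called a \emph{basis}, such that
\begin{equation}\label{eq:basis}
z=\sum_ib_iS(b_i^*z)\ \text{ for all }z\in M,\qquad\sum_ib_ib_i^*=1.
\end{equation}
\end{definition}

In other words, $(\sqrt r\,b_i)_i$ is a Pimsner--Popa basis, not necessarily orthogonal, and $E$ has scalar index $r$ \cite{PP,Watatani}. By (\ref{eq:basis}), the \emph{Gram matrix} $g=(S(b_i^*b_j))_{ij}$ is a projection with $\Tr(g)=r$, and $M\cong gN^k$ as a right $N$-module. Hence $r$ is determined by the inclusion.

Let $s$ be the operator on $L^2(M)$ that extends $S$, and let $M_1$ be the von Neumann algebra generated by $M$ and $s$. This is the basic construction of Jones \cite{Jones,PP}. The operator $s$ commutes with $N$, and we have $szs=S(z)s$ and $\sum_ib_isb_i^*=1$. The algebra $M_1$ is the linear span of $MsM$, and $zsz'\mapsto\tau(zz')$ is a faithful tracial state on it. Every $T\in M_1$ maps $M\subseteq L^2(M)$ into itself, and
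\[
T=\sum_iT(b_i)\,s\,b_i^*.
\]
The maps $T\mapsto T(b_i)$ are $\sigma$-weakly continuous, because $S(b_j^*T(b_i))s=sb_j^*Tb_is$.

It is convenient to record the non-edges of a graph, since homomorphisms pull them back.

\begin{definition}[Graph over a factor]
A \emph{graph over a factor} $\cG=(N\subseteq M,I)$ is an inclusion of some order $|\cG|=r$ together with a $\sigma$-weakly closed self-adjoint subspace $I\subseteq M_1$ such that $1\in I$ and $MIM\subseteq I$. It is \emph{complete} if $I=M$.
\end{definition}

We add subscripts, as in $M_\cG$ and $S_\cG$, when several graphs are involved.

\begin{example}
An ordinary graph on $V$ is a graph over $N=\CC$. We take $M=\CC^V$ with the uniform trace, and the point indicators $\delta_u$ as a basis. Then $r=|V|$, the operators $\delta_us\delta_v$ are the matrix units $E_{uv}$, and $I=\mathrm{span}\{E_{uv}:u\not\sim v\}$.

More generally, let $N=\CC$. Then $r=\dim M$, and $I$ is a reflexive symmetric quantum relation, in the sense of \cite{Weaver}, on the algebra $M^{\mathrm{op}}$ acting on $L^2(M)$ from the right. Its orthogonal complement is a loopless edge relation. We therefore call the graphs over $\CC$ \emph{finite quantum graphs}.
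\end{example}

Let $\theta\colon M_\cH\to M_\cG$ be a normal unital $*$-homomorphism with $\theta(N_\cH)\subseteq N_\cG$, and let $(b_j)$ be a basis of $\cH$. The formula $\theta_1(T)=\sum_j\theta(T(b_j))\,s\,\theta(b_j^*)$ defines a $\sigma$-weakly continuous linear map between the basic constructions. By (\ref{eq:basis}), it satisfies
\[
\theta_1(zsz')=\theta(z)\,s\,\theta(z').
\]

\begin{definition}[Maps and quantum homomorphisms]
Such a $\theta$ is a \emph{map} $\cG\to\cH$ if $\theta_1(I_\cH)\subseteq I_\cG$. For a factor $L$, let $\cG\otimes L=(N\otimes L\subseteq M\otimes L,\ I\otimes L)$, where $I\otimes L$ is the $\sigma$-weakly closed span of the elementary tensors. A \emph{quantum homomorphism} $\cG\to\cH$ is a map $\cG\otimes L\to\cH$ for some factor $L$. We call $\cG$ and $\cH$ \emph{equivalent} if there are quantum homomorphisms in both directions.
\end{definition}

The graph $\cG\otimes L$ has the basis $(b_i\otimes1)$ and the same order as $\cG$. Maps $\theta\colon\cG\to\cH$ and $\varphi\colon\cH\to\cK$ compose to a map $\theta\varphi\colon\cG\to\cK$. Quantum homomorphisms $\theta\colon\cG\otimes L\to\cH$ and $\varphi\colon\cH\otimes L'\to\cK$ compose to $(\theta\otimes\id_{L'})\varphi$.

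\begin{example}
Let $G$ and $H$ be ordinary graphs, and write $\theta(\delta_x)=\sum_u\delta_u\otimes P_{ux}$. Then $\theta_1(E_{xy})=\sum_{u,v}E_{uv}\otimes P_{ux}P_{vy}$. Hence the maps $G\otimes L\to H$ are exactly the quantum homomorphisms over $L$ of Definition \ref{def:qhom}. In particular, ordinary graphs are equivalent if and only if they are $qc$-equivalent.
\end{example}

\subsection{Quantum isomorphisms}
A function between finite sets is bijective precisely when pulling back along it preserves sums. This suggests the following definition.

\begin{definition}[Quantum isomorphism and core]
A map $\theta\colon\cG\to\cH$ is \emph{fiberwise bijective} if $S_\cG\theta=\theta S_\cH$. It is a \emph{fiberwise isomorphism} if, in addition, $I_\cG$ is the linear span of $\theta_1(I_\cH)N_\cG$. A \emph{quantum isomorphism} $\cG\to\cH$ is a fiberwise isomorphism $\cG\otimes L\to\cH$. Two graphs over factors are \emph{quantum isomorphic} if there are quantum isomorphisms in both directions. A graph over a factor is a \emph{core} if each of its quantum endomorphisms is a quantum isomorphism.
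\end{definition}

A bijective homomorphism of ordinary graphs is an isomorphism when the two graphs have equally many non-edges. To count non-edges over a factor, define $\kappa\colon M_1\to N^{k^2}$ by $\kappa(T)_{ij}=S(T^*(b_i)b_j)^*$. Then
\begin{equation}\label{eq:kappa}
\kappa(zsz')_{ij}=S\big(b_j^*S(b_i^*z)z'\big),\qquad T=\sum_{i,j}b_isb_j\,\kappa(T)_{ij}.
\end{equation}
Thus $\kappa$ is right $N$-linear and $\sigma$-weakly continuous, with a continuous left inverse. It follows that $\kappa(I)=eN^{k^2}$ for a projection $e$. The dimension $\nu(\cG)=\Tr(e)$ of $I$ does not depend on the basis, and $\nu(\cG\otimes L)=\nu(\cG)$.

\begin{lemma}\label{lem:nu}
Let $\theta\colon\cG\to\cH$ be a fiberwise bijective map. Then $|\cG|=|\cH|$ and $\nu(\cG)\geq\nu(\cH)$. Moreover, $\theta$ is a fiberwise isomorphism if and only if $\nu(\cG)=\nu(\cH)$.
\end{lemma}
\begin{proof}
Evaluating $S_\cG\theta=\theta S_\cH$ at $1$ gives $|\cG|=|\cH|$. Let $(b_j)$ be a basis of $\cH$. The same identity and (\ref{eq:basis}) show that $\sum_j\theta(b_j)s\theta(b_j)^*$ is a projection. Its trace is $\tau(\theta(\sum_jb_jb_j^*))=1$, so it equals $1$. Hence $(\theta(b_j))$ is a basis of $\cG$.

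For these two bases, (\ref{eq:kappa}) gives $\kappa_\cG\theta_1=\theta\kappa_\cH$, where $\theta$ is applied entrywise. Therefore $\kappa_\cG$ sends the span of $\theta_1(I_\cH)N_\cG$ onto $\theta(e_\cH)N_\cG^{k^2}$, and $\theta(e_\cH)\leq e_\cG$. These two projections have traces $\nu(\cH)$ and $\nu(\cG)$, and they are equal if and only if their traces are.
\end{proof}

In particular, a graph over a factor is a core if and only if all of its quantum endomorphisms are fiberwise bijective.

For ordinary graphs, a quantum homomorphism $P\colon G\to H$ is fiberwise bijective if and only if its columns sum to $1$. In that case,
\[
\nu(G)-\nu(H)=\sum_{u\not\sim v}\ \sum_{x\sim y}\tau(P_{ux}P_{vy}).
\]
Hence our two definitions of quantum isomorphism agree, and an ordinary graph is a core if and only if it is a $qc$-core.

\subsection{Uniqueness of cores}
Fix a basis for each graph. If $(a_i)$ and $(b_j)$ are the bases of $\cG$ and $\cH$, then the \emph{matrix} of a map $\theta\colon\cG\to\cH$ is $[\theta]_{ij}=S_\cG(a_i^*\theta(b_j))$. From (\ref{eq:basis}), we obtain
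\begin{equation}\label{eq:matrix}
[\theta\varphi]=[\theta]\,\theta([\varphi]),\qquad[\theta]=[\theta]\,\theta(g_\cH),\qquad([\theta]^*[\theta])_{jl}=S_\cG\theta(b_j^*b_l).
\end{equation}
The last identity has two consequences. First, $\theta$ is fiberwise bijective if and only if $[\theta]^*[\theta]=\theta(g_\cH)$. Indeed, this equation says that $S_\cG\theta(z^*z')=\theta S_\cH(z^*z')$ for basis elements $z$ and $z'$, and these generate $M_\cH$ as a right $N_\cH$-module. Second, since $\tau$ is a trace, every map satisfies
\begin{equation}\label{eq:norm}
\|[\theta]\|_2^2=|\cG|\sum_j\tau\theta(b_jb_j^*)=|\cG|.
\end{equation}

\begin{lemma}\label{lem:twoofthree}
Let $\theta\colon\cG\to\cH$ and $\varphi\colon\cH\to\cK$ be maps such that $\theta\varphi$ is fiberwise bijective. Then $|\cG|\leq|\cH|$. If equality holds, then $\theta$ and $\varphi$ are fiberwise bijective.
\end{lemma}
\begin{proof}
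Put $r=|\cG|=|\cK|$, $A=[\theta]$, $B=\theta([\varphi])$ and $W=AB=[\theta\varphi]$. Then $W$ is a partial isometry of rank $r$. Since $W=A\,\theta(g_\cH)B$, we have $r\leq|\cH|$.

Suppose that $|\cH|=r$. By (\ref{eq:norm}), $\|A\|_2^2=\|B\|_2^2=r$, so
\[
r=\Tr(W^*AB)\leq\|A^*W\|_2\|B\|_2\leq\|A\|_2\|B\|_2=r.
\]
Equality in both steps gives $B=A^*W$ and $WW^*A=A$. Hence
\[
WW^*=ABW^*=AA^*WW^*=AA^*.
\]
Thus $A^*A$ is a projection of trace $r$. It lies below $\theta(g_\cH)$, which also has trace $r$, so $\theta$ is fiberwise bijective. Finally, $\theta S_\cH\varphi=S_\cG\theta\varphi=\theta\varphi S_\cK$. Since $\theta$ is injective on the factor $N_\cH$, we conclude that $S_\cH\varphi=\varphi S_\cK$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\cC$ be a core, and let $\cH$ be equivalent to $\cC$. Then:
\begin{itemize}
\item[(a)] $|\cC|\leq|\cH|$, with equality if and only if $\cH$ is a core;
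\item[(b)] if equality holds, then every quantum homomorphism between $\cC$ and $\cH$, in either direction, is a quantum isomorphism.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\theta\colon\cC\otimes L\to\cH$ and $\varphi\colon\cH\otimes L'\to\cC$ be any maps. The composite $(\theta\otimes\id)\varphi$ is fiberwise bijective, so $|\cC|\leq|\cH|$ by Lemma \ref{lem:twoofthree}. If $\cH$ is a core, then equality follows by symmetry.

Suppose that $|\cC|=|\cH|$. The same lemma shows that $\theta$ and $\varphi$ are fiberwise bijective. Lemma \ref{lem:nu} gives $\nu(\cC)\geq\nu(\cH)\geq\nu(\cC)$, and hence (b). Now let $\psi$ be a quantum endomorphism of $\cH$. By (b), $(\theta\otimes\id)\psi$ is fiberwise bijective, and by Lemma \ref{lem:twoofthree}, so is $\psi$. Thus $\cH$ is a core.
\end{proof}

\section{Existence of cores}\label{sec:existence}

Throughout this section, $G$ is an ordinary graph with vertex set $V$. Classically, one can obtain its core without ever taking an image. Choose endomorphisms $h_1,h_2,\ldots$ independently and uniformly at random, and form the inverse limit of
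\[
G\xleftarrow{\ h_1\ }G\xleftarrow{\ h_2\ }G\xleftarrow{\ h_3\ }\cdots.
\]
Almost surely, this limit is isomorphic to the core. We apply the same construction to independent copies of a quantum endomorphism. The sample space becomes a factor, and the limit becomes a graph over that factor.

\subsection{A stationary cross-section}
For each collapsible pair, choose an endomorphism that witnesses it. Take the direct sum of these and the identity endomorphism, with a faithful trace, and embed the resulting algebra into a factor $L$. We obtain an endomorphism $P$ over $L$ such that
\begin{equation}\label{eq:generic}
\sum_x\tau(P_{ux}P_{vx})>0\quad\text{whenever $u$ and $v$ are collapsible.}
\end{equation}
The matrix $\mu(u,x)=\tau(P_{ux})$ is stochastic with positive diagonal, so its powers converge to a stochastic matrix $\mu^\infty$.

Let $N=\bigotimes_{k\geq1}L$. Write $N_{\leq k}$ and $N_{>k}$ for the subalgebras generated by the first $k$ tensor factors and by the remaining ones. Let $P^{(k)}$ be the copy of $P$ in the $k$-th tensor factor. For $n\geq k\geq0$, the matrix product
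\[
P^{n,k}=P^{(n)}P^{(n-1)}\cdots P^{(k+1)}
\]
is an endomorphism of $G$, and $\tau(P^{n,k}_{ux})=\mu^{n-k}(u,x)$.

\begin{lemma}\label{lem:stationary}
There are cross-sections $p^{(k)}$ of $G$ in $N_{>k}$, for $k\geq0$, and a number $r>0$ such that:
\begin{itemize}
\item[(a)] $p^{(k)}_x=\sum_up^{(n)}_uP^{n,k}_{ux}$ for all $n\geq k$;
\item[(b)] $\sum_xp^{(k)}_x=r1$;
\item[(c)] $\alpha(x)=\tau(p^{(k)}_x)$ does not depend on $k$, and $\mu^\infty(u,x)\leq|V|\,\alpha(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w(x)=\sum_u\mu^\infty(u,x)$, so that $w\mu=w$ and $\sum_xw(x)=|V|$. For fixed $k$ and $x$, the elements $\sum_uw(u)P^{n,k}_{ux}$ lie between $0$ and $|V|$. Because $w\mu=w$, they form a martingale with respect to the algebras $N_{\leq n}$. Hence they converge in $\|\cdot\|_2$ to an element $D^{(k)}_x\in N_{>k}$ with $0\leq D^{(k)}_x\leq|V|$ and $\tau(D^{(k)}_x)=w(x)$. The family $D^{(k+1)}$ is the tensor shift of $D^{(k)}$, and
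\begin{equation}\label{eq:D}
D^{(k)}_x=\sum_uD^{(k+1)}_uP^{(k+1)}_{ux}.
\end{equation}
The two elements in each product lie in different tensor factors. Therefore
\[
\sum_x\tau\big((D^{(k)}_x)^2\big)=\sum_u\tau\big((D^{(k+1)}_u)^2\big)+\sum_{u\neq v}\tau\big(D^{(k+1)}_uD^{(k+1)}_v\big)\sum_x\tau(P_{ux}P_{vx}).
\]
The first two sums are equal, because the shift preserves the trace. The remaining terms are nonnegative, so they vanish. By (\ref{eq:generic}), we find that $D^{(k)}_uD^{(k)}_v=0$ for all $k$ and all collapsible $u$ and $v$.

Let $p^{(k)}_x$ be the support projection of $D^{(k)}_x$. We have just shown that $p^{(k)}$ is a cross-section. Hence the summands in (\ref{eq:D}) have pairwise orthogonal supports $p^{(k+1)}_uP^{(k+1)}_{ux}$. This gives (a) for $n=k+1$, and the general case follows by iteration.

Summing (a) over $x$ shows that $\sum_xp^{(k)}_x$ does not depend on $k$. This nonzero element lies in $\bigcap_kN_{>k}=\CC1$, which proves (b). Finally, (c) follows from shift invariance and from $\mu^\infty(u,x)\leq w(x)=\tau(D^{(k)}_x)\leq|V|\,\alpha(x)$.
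\end{proof}

\subsection{The limit graph}
Let $A_k=\CC^V\otimes N_{\leq k}$. We define unital $*$-homomorphisms $A_k\to A_{k+1}$ and tracial states $\tau_k$ on $A_k$ by
\[
\delta_x\otimes a\mapsto\sum_u\delta_u\otimes P^{(k+1)}_{ux}a,\qquad\tau_k(\delta_x\otimes a)=\frac{\alpha(x)}r\,\tau(a).
\]
By Lemma \ref{lem:stationary}(a), we have $\alpha\mu=\alpha$, so these states are compatible. They define a trace on the inductive limit of the $A_k$. Let $M$ be the tracial algebra that its GNS representation generates. The images of the algebras $1\otimes N_{\leq k}$ generate a copy of $N$ in $M$.

Let $f^{(k)}_x\in M$ be the image of $\delta_x\otimes1\in A_k$. For each $k$, these projections sum to $1$, and
\begin{equation}\label{eq:f}
f^{(k)}_x=\sum_uf^{(n)}_uP^{n,k}_{ux}\qquad(n\geq k).
\end{equation}
Let $S=rE$, where $E\colon M\to N$ is the trace-preserving conditional expectation.

\begin{lemma}\label{lem:limitbasis}
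We have $S(f^{(k)}_x)=p^{(k)}_x$ and $f^{(k)}_x\leq p^{(k)}_x$. The inclusion $N\subseteq M$ has order $r$, and $(f^{(k)}_x)_{x\in V}$ is a basis for every $k$.
\end{lemma}
\begin{proof}
Let $n\geq k$ and $a\in N_{\leq n}$. By (\ref{eq:f}) and Lemma \ref{lem:stationary}(a),
\[
r\,\tau(f^{(k)}_xa)=\sum_u\alpha(u)\,\tau(P^{n,k}_{ux}a)=\sum_u\tau(p^{(n)}_uP^{n,k}_{ux}a)=\tau(p^{(k)}_xa).
\]
Such elements $a$ are dense in $N$, so $S(f^{(k)}_x)=p^{(k)}_x$. In particular, $\tau(f^{(k)}_x(1-p^{(k)}_x))=0$, which gives $f^{(k)}_x\leq p^{(k)}_x$.

Let $X_k=\sum_xf^{(k)}_xN$. By (\ref{eq:f}), $X_k\subseteq X_{k+1}$. For the reverse inclusion, we calculate that
\[
f^{(k)}_x\,p^{(k+1)}_uP^{(k+1)}_{ux}=\sum_vf^{(k+1)}_v\,p^{(k+1)}_vp^{(k+1)}_u\,P^{(k+1)}_{vx}P^{(k+1)}_{ux}=f^{(k+1)}_uP^{(k+1)}_{ux},
\]
where the terms with $v\neq u$ vanish because $p^{(k+1)}$ is a cross-section. Summing over $x$ gives $f^{(k+1)}_u\in X_k$.

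Hence $X_k$ does not depend on $k$, so it contains the image of every $A_n$ and is $\sigma$-weakly dense in $M$. By the first paragraph, the normal map $z\mapsto\sum_xf^{(k)}_xS(f^{(k)}_xz)$ is the identity on $X_k$. It is therefore the identity on $M$. Since $\sum_xf^{(k)}_x=1$, both conditions in (\ref{eq:basis}) hold.
\end{proof}

\begin{definition}[Limit graph]
Let $I\subseteq M_1$ be the smallest $\sigma$-weakly closed $M$-bimodule that contains $f^{(k)}_xsf^{(k)}_y$ for all $k\geq0$ and all $x\not\sim y$. We put $\cC_G=(N\subseteq M,I)$.
\end{definition}

From now on, we write $f_x=f^{(0)}_x$ and $p_x=p^{(0)}_x$. The space $I$ is self-adjoint and contains $\sum_xf_xsf_x=1$. Thus $\cC_G$ is a graph over a factor, of order $r$.

\begin{proposition}\label{prop:equivalent}
The graphs $G$ and $\cC_G$ are equivalent.
\end{proposition}
\begin{proof}
By the definition of $I$, the assignment $\delta_x\mapsto f_x$ is a map $\cC_G\to G$.

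For the other direction, let $N^\omega$ be the tracial ultrapower of $N$ along a free ultrafilter on the natural numbers, and fix $u\in V$. Sending an element of $A_k$ to $A_n$ and evaluating it at $u$ is a unital $*$-homomorphism into $N$. Letting $n$ vary, we obtain a unital $*$-homomorphism $\pi_u$ from the inductive limit to $N^\omega$, with
\[
\pi_u(\delta_x\otimes a)=(P^{n,k}_{ux}a)_{n\geq k}\qquad(\delta_x\otimes a\in A_k).
\]
This element has trace $\mu^\infty(u,x)\tau(a)$. By Lemma \ref{lem:stationary}(c), we have $\tau\pi_u\leq r|V|\,\tau_k$ on the positive elements of $A_k$. Hence the GNS representation of $\tau\pi_u$ is a subrepresentation of the one that defines $M$, and $\pi_u$ induces a normal unital $*$-homomorphism $M\to N^\omega$. On $N$, it is the inclusion $N\subseteq N^\omega$.

Define $\pi\colon M\to\CC^V\otimes N^\omega$ by $\pi(z)=\sum_u\delta_u\otimes\pi_u(z)$. Then $\pi(N)\subseteq1\otimes N^\omega$, and
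\[
\pi_1\big(f^{(k)}_xsf^{(k)}_y\big)=\sum_{u,v}E_{uv}\otimes\big(P^{n,k}_{ux}P^{n,k}_{vy}\big)_n.
\]
If $x\not\sim y$, then the terms with $u\sim v$ vanish, so this element lies in $I_G\otimes N^\omega$. The inverse image of $I_G\otimes N^\omega$ under $\pi_1$ is a $\sigma$-weakly closed $M$-bimodule, so it contains $I$. Thus $\pi$ is a map $G\otimes N^\omega\to\cC_G$.
\end{proof}

\subsection{The limit graph is a core}
The key point is that summation over $\cC_G$ can be carried out inside $G$, by summing over an independent copy of the cross-section.

\begin{lemma}\label{lem:sum}
The endomorphism $Q_{ux}=\pi_u(f_x)$ of $G$ satisfies $Q_{ux}\leq p_x$. Moreover, for all $z\in M$, the following equation holds in $N\otimes N^\omega$:
\begin{equation}\label{eq:sum}
\sum_up_u\otimes\pi_u(z)=1\otimes S(z).
\end{equation}
\end{lemma}
\begin{proof}
Since $f_x\leq p_x$ and $\pi_u$ fixes $N$, we have $Q_{ux}\leq p_x$. By Lemma \ref{lem:duality}, $\sum_up_u\otimes Q_{ux}$ is a projection, and so
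\[
\sum_up_u\otimes Q_{ux}\leq1\otimes p_x.
\]
Both sides sum over $x$ to $r1$, so equality holds for each $x$. This is (\ref{eq:sum}) for $z=f_x$. The general case follows because both sides of (\ref{eq:sum}) are right $N$-linear and $M=\sum_xf_xN$.
\end{proof}

\begin{theorem}\label{thm:core}
The graph $\cC_G$ is a core.
\end{theorem}
\begin{proof}
Let $\theta\colon\cC_G\otimes L'\to\cC_G$ be a map, and put $q_x=(S\otimes\id)\theta(f_x)\in N\otimes L'$. The family $R_{ux}=(\pi_u\otimes\id)\theta(f_x)$ is a $qc$-endomorphism of $G$, since it is the composite $G\to\cC_G\to\cC_G\to G$. Tensoring (\ref{eq:sum}) with the identity of $L'$ gives
\[
1\otimes q_x=\sum_up_u\otimes R_{ux}.
\]
By Lemma \ref{lem:duality}, $q_x$ is a projection.

We have $f_x=f_xp_x$ and $\theta(p_x)\in N\otimes L'$, so $q_x=q_x\theta(p_x)$. Thus $q_x\leq\theta(p_x)$. Again both sides sum over $x$ to $r1$, so $q_x=\theta(p_x)$. In other words, $(S\otimes\id)\theta(f_x)=\theta S(f_x)$. Since $M=\sum_xf_xN$, the map $\theta$ is fiberwise bijective. By Lemma \ref{lem:nu}, it is a quantum isomorphism.
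\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In the model $qc$, existence follows from Proposition \ref{prop:equivalent} and Theorem \ref{thm:core}. Uniqueness and minimality follow from Theorem \ref{thm:unique}. Two graphs are equivalent if and only if their cores are equivalent, and by Theorem \ref{thm:unique} this happens if and only if the cores are quantum isomorphic.

For the model $qa$, we admit only those base and coefficient factors whose separable subalgebras embed into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor, and we define collapsibility using $qa$-endomorphisms. This class of factors is closed under countable tensor products and ultrapowers. A finite direct sum of $qa$-endomorphisms is again a $qa$-endomorphism. We used no other operations on these algebras, so the same proofs apply.
\end{proof}

\section{The order of the core}\label{sec:order}

We return to the model $qc$ and write $r(G)=|\cC_G|$. By Theorem \ref{thm:unique}, this number is an invariant of $qc$-equivalence. It satisfies $r(G)\leq|V(G)|$, with equality if and only if $G$ is a $qc$-core.

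\subsection{A minimax formula}
Recall that the Lov\'asz number $\vartheta(\Gamma)$ of a graph $\Gamma$ is the maximum of $\sum_{u,v}X_{uv}$ over all real positive semidefinite matrices $X$ of trace $1$ that vanish on the edges of $\Gamma$ \cite{Lovasz}.

\begin{theorem}\label{thm:minimax}
For every graph $G$, the following numbers are equal to $r(G)$:
\begin{itemize}
\item[(a)] the greatest size of a cross-section of $G$;
\item[(b)] the least rank of a $qc$-endomorphism of $G$;
\item[(c)] $\vartheta(\Gamma)$, where $\Gamma$ is the graph on $V(G)$ whose edges are the collapsible pairs.
\end{itemize}
\end{theorem}
\begin{proof}
Let $r=r(G)$, and let $p$ and $Q$ be as in Lemma \ref{lem:sum}. The cross-section $p$ has size $r$, and $Q$ has rank at most $r$. Hence (a) and (b) follow from Lemma \ref{lem:duality}.

The matrix $X_{uv}=\tau(p_up_v)/r$ shows that $\vartheta(\Gamma)\geq r$. For the converse, regard $Q_u=(Q_{ux})_x$ and $p=(p_x)_x$ as vectors in $L^2(N^\omega)^V$. Then $\|Q_u\|=1$, $\langle Q_u,p\rangle=1$ and $\|p\|^2=r$. Hence $(\langle Q_u,Q_v\rangle-1/r)_{uv}$ is the Gram matrix of the vectors $Q_u-p/r$, and it is positive semidefinite. Moreover, $\langle Q_u,Q_v\rangle=0$ for distinct vertices that are not collapsible. Thus every feasible $X$ satisfies
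\[
\frac1r\sum_{u,v}X_{uv}\leq\sum_{u,v}X_{uv}\langle Q_u,Q_v\rangle=\sum_uX_{uu}=1.\qedhere
\]
\end{proof}

\subsection{Cores of fractional order}
\begin{proposition}\label{prop:fractional}
Let $G$ be the graph of a two-sided exact cover of value $\delta$. Then $r(G)=\delta$. If all projections of the cover are nonzero, then $\cC_G$ is complete.
\end{proposition}
\begin{proof}
Lemma \ref{lem:endo} provides a cross-section of size $\delta$ and an endomorphism $P$ of rank at most $\delta$. Hence $r(G)=\delta$ by Theorem \ref{thm:minimax}.

Suppose that all projections of the cover are nonzero, and let $x$ and $y$ be distinct and nonadjacent. Then $P_{xx}P_{yx}=P_{yx}\neq0$, so $x$ and $y$ are collapsible. It follows that
\[
f^{(k)}_xsf^{(k)}_y=f^{(k)}_xp^{(k)}_xp^{(k)}_ysf^{(k)}_y=0.
\]
Multiplying $\sum_yf^{(k)}_ysf^{(k)}_y=1$ by $f^{(k)}_x$ gives $f^{(k)}_xsf^{(k)}_x=f^{(k)}_x$. Thus all generators of $I$ lie in $M$.
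\end{proof}

In particular, the core of the graph in Theorem \ref{thm:A} is a complete graph of order $81/2$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first claim is Theorem \ref{thm:minimax}(b). By part (c), $r(G)$ is the value of a semidefinite program with rational data, so it is algebraic. A conditional expectation with a finite basis and scalar index has its index in $\{4\cos^2(\pi/n):n\geq3\}\cup[4,\infty)$. This is Jones's theorem \cite{Jones} in the form given by Watatani \cite{Watatani}, and it applies by Lemma \ref{lem:limitbasis}. The last claim follows from Theorem \ref{thm:values} and Proposition \ref{prop:fractional}.
\end{proof}

Finally, we show that finite quantum graphs do not repair Theorem \ref{thm:A}, even in the finite-dimensional model.

\begin{corollary}
Let $G$ be the graph of a two-sided exact cover whose value $\delta$ is not an integer. Then $G$ is not equivalent to any finite quantum graph that is a core. This remains true if equivalence and cores are both defined using only matrix algebras $L$.
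\end{corollary}
\begin{proof}
Let $\cH$ be such a finite quantum graph, in either sense. It is equivalent to $\cC_G$, so $|\cH|\geq\delta$ by Theorem \ref{thm:unique}. Let $P$ be the endomorphism of Lemma \ref{lem:endo}. The composite $\cH\to G\xrightarrow{P}G\to\cH$ is fiberwise bijective, so its matrix has rank $|\cH|$. By (\ref{eq:matrix}), this rank is at most the rank of the matrix $(P_{ux})$. The latter matrix is unchanged by right multiplication with the diagonal projection $(1\otimes p_x)_x$ of the cover, which has trace $\delta$. Hence $|\cH|=\delta$. This is impossible, because $|\cH|=\dim M_\cH$ is an integer.
\end{proof}

\section{Conclusion}
The existence and uniqueness of cores survive quantization in the commuting-operator and approximate models, provided that vertex sets are allowed to be finite-index inclusions. Some enlargement of this kind is forced, since the order of the core can have any denominator.

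Several questions remain. We do not know which numbers occur as $r(G)$. In particular, we do not know whether $r(G)$ can be irrational, or whether it can be one of the non-integer values of the Jones index below $4$. Our counterexample applies to all four models, but the construction of $\cC_G$ uses limits and traces, so it gives no existence theorem in the models $q$ and $C^*$. Finally, we have not treated the oracular model of \cite{CDVZ}, in which the projections at adjacent vertices must commute. The endomorphism of Lemma \ref{lem:endo} need not satisfy this condition, so a counterexample there would require a different construction.

\end{document}
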